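\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr H}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathscr D}
\newcommand{\dG}{d\Gamma}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the domain theorem for the Nelson Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griesemer and W\"unsch showed that vectors in the form domain of the Nelson Hamiltonian have Sobolev regularity of every order $s<1$ in the particle position, and that none of them except zero has finite kinetic energy. We give short proofs of the two theorems on the Gross transform behind this result, under weaker hypotheses. The first follows from an estimate on differences. The second, which was the difficult one, follows by computing the expectation of $e^{ikx}a_k$ before and after the transform and applying a Lieb--Yamazaki inequality to both.
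\end{abstract}

\section{Introduction}

The Nelson model couples a non-relativistic particle in $\R^3$ linearly to a scalar Bose field. Formally, its Hamiltonian is
\[
  H_0+\int v(k)\big(e^{ikx}a_k+e^{-ikx}a_k^*\big)\,dk,\qquad H_0=p^2+\dG(\omega),
\]
with $p=-i\nabla_x$, $\omega(k)=\sqrt{k^2+m^2}$, $m\geq 0$, and $v=\omega^{-1/2}$. Since $v$ is not square integrable, a renormalization is needed. Nelson \cite{Nelson} carried it out with a unitary transformation due to Gross \cite{Gross},
\[
  U_f^*=\exp\big(a^*(F_x)-a(F_x)\big),\qquad F_x(k)=f(k)e^{-ikx},
\]
where, for a sufficiently large $K>0$,
\begin{equation}\label{nelson-f}
  f(k)=-\frac{v(k)}{\omega(k)+k^2}\,\chi(|k|\geq K).
\end{equation}
The outcome is a self-adjoint operator $H$ with form domain
\[
  Q:=U_f^*D(H_0^{1/2});
\]
see \cite[Section 3]{GW18} for a version that includes $m=0$. Nelson asked whether $D(H)\cap D(H_0^{1/2})=\{0\}$. Griesemer and W\"unsch \cite{GW18} answered this in the affirmative by proving that
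\begin{align}
  &Q\subset D(|p|^s)\cap D(\dG(\omega)^{1/2})\qquad (0\leq s<1),\label{inclusion}\\
  &Q\cap D(|p|)=\{0\}.\label{intersection}
\end{align}

They deduce \eqref{inclusion} and \eqref{intersection} from their main results, Theorems~4.1 and~4.5 of \cite{GW18}, which concern general $f$ and $\omega$ in any dimension. We give new proofs of both. Together, our versions imply the following criterion. \emph{If $s\in[0,1]$ and $f,\ |k|^s\omega^{-1/2}f\in L^2(\R^d)$, then for every non-zero $\Psi\in D(H_0^{1/2})$,}
\begin{equation}\label{criterion}
  U_f^*\Psi\in D(|p|^s)\quad\Longleftrightarrow\quad |k|^sf\in L^2(\R^d).
\end{equation}
The implication from right to left is \cite[Theorem 4.1]{GW18}. The converse is \cite[Theorem 4.5]{GW18}, where it is assumed in addition that $\omega^{1/2}f$, $\omega^{-1/2}f$ and $|k|^{s/2}f$ are square integrable.

The idea for the converse is to look at the scalar function
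\[
  \alpha_\Psi(k)=\sprod{\Psi}{e^{ikx}a_k\Psi},
\]
the mean field as seen from the particle. The Gross transform shifts it:
\[
  \alpha_{U_f^*\Psi}-\alpha_\Psi=\|\Psi\|^2f.
\]
On the other hand, the Cauchy--Schwarz inequality shows that $|k|^s\alpha_\Psi$ is square integrable whenever $\Psi\in D(|p|^s)$ has a finite expected number of bosons. So if both $\Psi\neq0$ and $U_f^*\Psi$ have these properties, then $|k|^sf\in L^2$. For a massless field one counts only the bosons with $\omega(k)\geq1$.

The proof in \cite{GW18} works with the norm of $|p|^sU_f^*\Psi$ instead. It introduces an ultraviolet cutoff and a second regularization by the field energy, proves convergence as these are removed, and separates a divergent term from several bounded ones by repeated Duhamel expansion and normal ordering. None of these steps occurs below. Another approach, by interior-boundary conditions, is due to Lampart and Schmidt \cite{LS} for massive bosons and to Schmidt \cite{Schmidt} for massless ones. Under power bounds on $v$ and $\omega$, it constructs the Hamiltonian anew, identifies it with $H$, and then isolates a divergent integral in a sector with fixed boson number. That approach also describes $D(H)$ explicitly, which we do not attempt. The domains of the operators at fixed total momentum are studied by Dam and Hinrichs \cite{DH}.

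Our tools are known, and we include their short proofs. The bound on $\alpha_\Psi$ is a fractional, dual form of the commutator estimate of Lieb and Yamazaki \cite{LY}, which normally serves to bound the polaron interaction; see \cite{LT} and \cite[Lemma 2.1]{GW16}. The two lemmas on Weyl operators are variants of standard facts; compare \cite[Lemmas C.2 and C.4]{GW18}. The description of Sobolev norms by differences is classical \cite[Proposition 3.4]{DPV}. What is new, as far as we know, is the use of these tools to prove \eqref{criterion}, and in particular the comparison of the two mean fields. The proofs take for granted only the textbook properties of Fock space recalled in Section~\ref{sec:notation}. The construction of $H$ serves only to interpret the explicit space $Q$ as a form domain.

Section~\ref{sec:notation} sets up the notation. Section~\ref{sec:regularity} contains the two main results, Theorems~\ref{thm:inclusion} and~\ref{thm:intersection}, and Section~\ref{sec:nelson} applies them to the Nelson model. The lemmas on Weyl operators are proved in Appendix~\ref{app:weyl}.

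\section{Fock space and Gross transform}\label{sec:notation}

We write $\FF$ for the symmetric Fock space over $L^2=L^2(\R^d)$, $d\geq1$, and $\HH=L^2(\R^d,\FF)$. Inner products are antilinear in the first argument, and $\hat\Psi(p)$ is the unitary Fourier transform of $\Psi(x)$. Operators in $\FF$ act on $\HH$ pointwise in $x$ or, equivalently, pointwise in $p$. The dispersion relation is any measurable function with $0<\omega<\infty$ almost everywhere. For $s\geq0$ let
\[
  \DD_s:=D(|p|^s)\cap D(\dG(\omega)^{1/2}).
\]
With $H_0=p^2+\dG(\omega)$ we then have $D(H_0^{1/2})=\DD_1\subset\DD_s$ for $s\leq1$.

For arbitrary $\psi\in\FF$, define $a_k\psi$ by its components
\[
  (a_k\psi)^{(n)}(k_1,\dots,k_n)=\sqrt{n+1}\;\psi^{(n+1)}(k,k_1,\dots,k_n),
\]
allowing $\|a_k\psi\|=\infty$. By the symmetry of the components, every measurable $w\geq0$ satisfies
\begin{equation}\label{dGamma}
  \int w(k)\|a_k\psi\|^2\,dk=\|\dG(w)^{1/2}\psi\|^2,
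\end{equation}
where both sides are infinite if $\psi\notin D(\dG(w)^{1/2})$. Given a measurable set $\Omega\subset\R^d$ with characteristic function $\chi_\Omega$, put $M_\Omega:=(1+\dG(\chi_\Omega))^{1/2}$. Then
\begin{equation}\label{number}
  \int_\Omega\|a_k\psi\|^2\,dk\leq\|M_\Omega\psi\|^2,\qquad
  \int_\Omega\|M_\Omega^{-1}a_k\psi\|^2\,dk\leq\|\psi\|^2.
\end{equation}
The first bound follows from \eqref{dGamma}. In the second, $M_\Omega^{-1}$ acts componentwise, and the left side equals
\[
  \sum_{n\geq1}\int\sum_{j=1}^n\frac{\chi_\Omega(k_j)}{1+\sum_{i\neq j}\chi_\Omega(k_i)}\;|\psi^{(n)}(k_1,\dots,k_n)|^2\,dk_1\cdots dk_n .
\]
The sum over $j$ is $1$ if some $k_j$ lies in $\Omega$ and $0$ otherwise, which proves the bound. By integration over $x$, \eqref{dGamma} and \eqref{number} also hold in $\HH$.

For $g\in L^2$ the annihilation operator is given by $(a(g)\psi)^{(n)}=\int\overline{g(k)}(a_k\psi)^{(n)}dk$ on its maximal domain. We recall the following facts \cite[Section 5.2]{BR}. The adjoint $a^*(g)$ has the same domain, and
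\begin{equation}\label{ccr}
  \|a^*(g)\psi\|^2=\|a(g)\psi\|^2+\|g\|^2\|\psi\|^2.
\end{equation}
The closure $\pi(g)$ of $i(a^*(g)-a(g))$ is self-adjoint. The Weyl operators $W(f):=e^{-i\pi(f)}$ are strongly continuous in $f\in L^2$, leave $D(a(g))$ invariant, and satisfy
\begin{align}
  W(f+g)&=e^{i\Ima\sprod{f}{g}}\,W(f)W(g),\label{weyl}\\
  a(g)W(f)&=W(f)\big(a(g)+\sprod{g}{f}\big).\label{shift}
\end{align}
For $f\in L^2$ the Gross transform is the unitary operator $U_f$ on $\HH$ defined by
\[
  (U_f^*\Psi)(x)=W(F_x)\Psi(x),\qquad F_x(k)=f(k)e^{-ikx}.
\]

\section{Regularity of dressed vectors}\label{sec:regularity}

We begin with the sufficient condition for $U_f^*\Psi\in D(|p|^s)$.

\begin{theorem}\label{thm:inclusion}
Let $s\in[0,1]$ and let $f$, $|k|^sf$ and $|k|^s\omega^{-1/2}f$ belong to $L^2$. Then $U_f^*\DD_s\subset D(|p|^s)$. In particular,
\[
  U_f^*D(H_0^{1/2})\subset D(|p|^s).
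\]
\end{theorem}

\begin{proof}
We may assume $s>0$. Let $\Psi\in\DD_s$ and $\Phi=U_f^*\Psi$. For $h\in\R^d$,
\[
  \Phi(x+h)-\Phi(x)=W(F_{x+h})\big(\Psi(x+h)-\Psi(x)\big)+\big(W(F_{x+h})-W(F_x)\big)\Psi(x).
\]
Since $|F_{x+h}-F_x|=|e^{ihk}-1||f|\leq2|h|^s|k|^s|f|$, Lemma~\ref{lm:difference} applies to the last term. Taking norms in $\HH$ gives
\begin{equation}\label{differences}
  \|(e^{ihp}-1)\Phi\|\leq\|(e^{ihp}-1)\Psi\|+A\,\|(e^{ihk}-1)f\|+B\,\|(e^{ihk}-1)\omega^{-1/2}f\|,
\end{equation}
where $A=(1+\|f\|)\|\Psi\|$ and $B=2\|\dG(\omega)^{1/2}\Psi\|$.

If $s=1$, the right side of \eqref{differences} is at most $C|h|$. Choose $h$ along the $j$th axis, divide by $|h|$ and let $h\to0$. Fatou's lemma gives $\|p_j\Phi\|\leq C$ for every $j$.

If $s<1$, scaling and rotation invariance show that
\[
  \int|e^{ihk}-1|^2\,|h|^{-d-2s}\,dh=c\,|k|^{2s}
\]
with $0<c<\infty$. Taking the norm of \eqref{differences} in $L^2(|h|^{-d-2s}dh)$ therefore yields
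\[
  \||p|^s\Phi\|\leq\||p|^s\Psi\|+A\,\||k|^sf\|+B\,\||k|^s\omega^{-1/2}f\|<\infty.\qedhere
\]
\end{proof}

We turn to the converse. If $\Psi\in D(M_\Omega)\subset\HH$, then $a_k\Psi\in\HH$ for almost every $k\in\Omega$, by \eqref{number}. For these $k$ we define
\[
  \alpha_\Psi(k):=\int e^{ikx}\sprod{\Psi(x)}{a_k\Psi(x)}\,dx=\int\sprod{\hat\Psi(p+k)}{a_k\hat\Psi(p)}\,dp ,
\]
the two integrals being equal by Plancherel's theorem. The next lemma is the form of the Lieb--Yamazaki estimate that we need.

\begin{lemma}\label{lm:LY}
Let $s\geq0$, let $\Omega\subset\R^d$ be measurable, and let $\Psi\in D(|p|^s)\cap D(M_\Omega)$. Then
\[
  \big\||k|^s\alpha_\Psi\big\|_{L^2(\Omega)}\leq2^{s+1}\,\||p|^s\Psi\|\,\|M_\Omega\Psi\|.
\]
\end{lemma}

\begin{proof}
From $|k|^s\leq2^s(|p+k|^s+|p|^s)$ and the Cauchy--Schwarz inequality we get, for almost every $k\in\Omega$,
\begin{align*}
  2^{-s}|k|^s|\alpha_\Psi(k)|
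  &\leq\int|p+k|^s\,\big|\sprod{\hat\Psi(p+k)}{a_k\hat\Psi(p)}\big|\,dp\\
  &\qquad+\int|p|^s\,\big|\sprod{M_\Omega\hat\Psi(p+k)}{M_\Omega^{-1}a_k\hat\Psi(p)}\big|\,dp\\
  &\leq\||p|^s\Psi\|\,\|a_k\Psi\|+\|M_\Omega\Psi\|\,\|M_\Omega^{-1}a_k|p|^s\Psi\|.
\end{align*}
Now take the norm in $L^2(\Omega,dk)$. Apply the first bound in \eqref{number} to $\Psi$ and the second to $|p|^s\Psi$.
\end{proof}

\begin{theorem}\label{thm:intersection}
Let $s\geq0$ and $f\in L^2$, and suppose that
\begin{equation}\label{divergence}
  \int_{\omega\geq\delta}|k|^{2s}|f(k)|^2\,dk=\infty\qquad\text{for some }\delta>0.
\end{equation}
Then $U_f^*\DD_s\cap D(|p|^s)=\{0\}$. In particular, if $s\in[0,1]$ and $f,\ |k|^s\omega^{-1/2}f\in L^2$, but $|k|^sf\notin L^2$, then
\[
  U_f^*D(H_0^{1/2})\cap D(|p|^s)=\{0\}.
\]
\end{theorem}

\begin{proof}
Let $\Omega=\{\omega\geq\delta\}$, and let $\Psi\in\DD_s$ be such that $\Phi=U_f^*\Psi\in D(|p|^s)$. Since $\chi_\Omega\leq\omega/\delta$, we have $\Psi\in D(M_\Omega)$. Apply Lemma~\ref{lm:shift} to $\Phi(x)=W(F_x)\Psi(x)$. With $w=\chi_\Omega$, it shows that $\Phi\in D(M_\Omega)$ too. Since $W(F_x)$ is unitary, it also shows that
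\[
  \sprod{\Phi(x)}{a_k\Phi(x)}=\sprod{\Psi(x)}{a_k\Psi(x)}+f(k)e^{-ikx}\|\Psi(x)\|^2
\]
for almost every $(x,k)$. Multiplying by $e^{ikx}$ and integrating over $x$, we find
\[
  \|\Psi\|^2f=\alpha_\Phi-\alpha_\Psi\qquad\text{almost everywhere on }\Omega .
\]
By Lemma~\ref{lm:LY}, both $|k|^s\alpha_\Phi$ and $|k|^s\alpha_\Psi$ belong to $L^2(\Omega)$. By \eqref{divergence}, $|k|^sf$ does not. Hence $\Psi=0$.

Under the hypotheses of the last assertion, $|k|^sf$ is square integrable on $\{\omega<1\}$, because there $|f|\leq\omega^{-1/2}|f|$. So \eqref{divergence} holds with $\delta=1$, and the assertion follows from $D(H_0^{1/2})\subset\DD_s$.
\end{proof}

Theorems~\ref{thm:inclusion} and~\ref{thm:intersection} together prove \eqref{criterion}.

\section{Application to the Nelson model}\label{sec:nelson}

Let $\omega(k)=\sqrt{k^2+m^2}$ with $m\geq0$, let $v=\omega^{-1/2}$, and let $f$ be given by \eqref{nelson-f} with any $K>0$. On $\{|k|\geq K\}$, the functions $\omega$ and $|f|$ are bounded above and below by positive multiples of $|k|$ and $|k|^{-5/2}$, respectively.

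For $d=3$ it follows that $f$, $\omega^{1/2}f$ and $|k|^s\omega^{-1/2}f$ are square integrable for all $s\in[0,1]$, whereas $|k|^sf\in L^2$ exactly when $s<1$. Lemma~\ref{lm:shift} with $w=\omega$ gives $Q\subset D(\dG(\omega)^{1/2})$, and Theorem~\ref{thm:inclusion} gives $Q\subset D(|p|^s)$ for $s<1$. This is \eqref{inclusion}. The case $s=1$ of Theorem~\ref{thm:intersection} is \eqref{intersection}. Since $D(H)\subset Q$ and $D(H_0^{1/2})\subset D(|p|)$, we recover the answer to Nelson's question,
\[
  D(H)\cap D(H_0^{1/2})=\{0\},
\]
for massive and for massless bosons.

\medskip\noindent
\emph{Remark.} Theorem~\ref{thm:intersection} allows $s>1$, and $D(H_0)\subset\DD_s$ for $s\leq2$. For $d\in\{1,2\}$ and $m>0$, the choice $\delta=m$ therefore gives
\[
  U_f^*D(H_0)\cap D(|p|^{(5-d)/2})=\{0\}.
\]
In these dimensions $U_f^*D(H_0)$ is the operator domain for large $K$ \cite[Section 5]{GW18}, so this is the second assertion of \cite[Theorem 5.1]{GW18}. In the same way, the choice $\omega\equiv1$, $\delta=1$ gives the corresponding result for the Fr\"ohlich Hamiltonian \cite[Theorem 4.2]{GW16}.

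\appendix

\section{Two properties of Weyl operators}\label{app:weyl}

In both lemmas, $f\in L^2$ and $\psi\in D(\dG(\omega)^{1/2})\subset\FF$. If $g,\ \omega^{-1/2}g\in L^2$, then \eqref{dGamma} and the Cauchy--Schwarz inequality show that $\int\overline{g(k)}a_k\psi\,dk$ converges absolutely in $\FF$. Thus $\psi\in D(a(g))$ and
\begin{equation}\label{a-bound}
  a(g)\psi=\int\overline{g(k)}\,a_k\psi\,dk,\qquad\|a(g)\psi\|\leq\|\omega^{-1/2}g\|\,\|\dG(\omega)^{1/2}\psi\|.
\end{equation}

\begin{lemma}\label{lm:difference}
If $g,\ \omega^{-1/2}g\in L^2$, then
\[
  \|(W(f+g)-W(f))\psi\|\leq(1+\|f\|)\,\|g\|\,\|\psi\|+2\,\|\omega^{-1/2}g\|\,\|\dG(\omega)^{1/2}\psi\|.
\]
\end{lemma}

\begin{proof}
By \eqref{weyl}, the spectral theorem and $|e^{it}-1|\leq|t|$, the left side equals
\[
  \big\|\big(e^{i\Ima\sprod{f}{g}-i\pi(g)}-1\big)\psi\big\|\leq\|f\|\,\|g\|\,\|\psi\|+\|\pi(g)\psi\|.
\]
By \eqref{ccr}, $\|\pi(g)\psi\|\leq2\|a(g)\psi\|+\|g\|\|\psi\|$. Now use \eqref{a-bound}.
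\end{proof}

\begin{lemma}\label{lm:shift}
For almost every $k\in\R^d$,
\[
  a_kW(f)\psi=W(f)\big(a_k+f(k)\big)\psi.
\]
Consequently, for every measurable $w\geq0$,
\[
  \|\dG(w)^{1/2}W(f)\psi\|\leq\|\dG(w)^{1/2}\psi\|+\|w^{1/2}f\|\,\|\psi\|.
\]
\end{lemma}

\begin{proof}
Let $\Omega_j=\{\omega\geq1/j\}$ for an integer $j\geq1$. By \eqref{dGamma}, $\xi_k:=W(f)(a_k+f(k))\psi$ defines an element of $L^2(\Omega_j,\FF)$. For $g\in L^2$ vanishing outside $\Omega_j$, \eqref{shift} and \eqref{a-bound} give $a(g)W(f)\psi=\int\overline{g(k)}\xi_k\,dk$. The $n$-boson component of this equation reads
\[
  \int_{\Omega_j}\overline{g(k)}\,\Big[(a_kW(f)\psi)^{(n)}-\xi_k^{(n)}\Big]\,dk=0.
\]
The bracket is square integrable on $\Omega_j\times\R^{dn}$ and $g$ is arbitrary, so the bracket vanishes almost everywhere. As the sets $\Omega_j$ cover $\R^d$ up to a null set, the identity follows. The inequality follows from it by \eqref{dGamma} and the triangle inequality in $L^2(w\,dk,\FF)$.
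\end{proof}

\end{document}
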